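\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Arb}{{\rm Arb}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Prin}{{\rm Prin}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\MV}{{\rm MV}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\nex}{{\rm next}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Quasi-trees, Break Divisors and Mixed Volumes}
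\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi's tour matches the spanning trees of a ribbon graph with its break divisors. In positive genus the objects carrying a canonical sandpile action are the quasi-trees, and there are more of them than break divisors. We show that the tour maps the quasi-trees onto the break divisors, and that the size of each fiber is a mixed volume of polytopes read off from the cyclic orders at the vertices. Hence the fiber sizes do not depend on the basepoint, and they are the normalized coefficients of a Lorentzian polynomial. This follows from a mixed volume formula for the arborescences of any Eulerian digraph whose edges are partitioned into circulations. One consequence is the log-concave form of Fox's conjecture for special alternating links on every oriented surface.

We also answer two questions of T\'othm\'er\'esz. We give a basepoint-free formula for the tour-rotor action, and we determine exactly which ribbon graphs admit an automorphism-equivariant assignment of inequivalent medial chip configurations to their quasi-trees.
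\end{abstract}

\section{Introduction}

The spanning trees of a plane graph carry a canonical action of the sandpile group \cite{CCG,BW}. They can also be represented by chip configurations in two ways. Bernardi's tour sends them bijectively to the break divisors of the graph \cite{Bernardi,BW}, and their characteristic vectors represent the linear equivalence classes of a fixed degree on the medial digraph \cite{KLT}. The first representation ties spanning trees to convex geometry, since the break divisors are the lattice points of a generalized permutohedron. Lattice points of this kind are behind the proof of Fox's conjecture for special alternating links by Hafner, M\'esz\'aros and Vidinas \cite{HMV1}.

The canonical action is now understood on every oriented surface. Merino, Moffatt and Noble \cite{MMN} introduced a Jacobian whose order is the number of quasi-trees, and Baker, Ding and Kim \cite{BDK} made it act on them. T\'othm\'er\'esz \cite{Tot} identified this action with the tour-rotor action of the sandpile group of the medial digraph on its Eulerian tours. She asked for a definition of the latter action that uses no basepoint, and whether quasi-trees can be represented by chip configurations. This paper determines what becomes of the two planar representations in higher genus.

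There are three main results.
\begin{enumerate}
\item Color the edges of an Eulerian digraph so that each color class is Eulerian. Then the number of arborescences with a prescribed number of edges of each color is a mixed volume. Equivalently, so is the number of compatible Eulerian tours whose last exits have prescribed colors. These numbers therefore satisfy the Alexandrov--Fenchel inequalities. This is proved, with weights, in Section \ref{s:main}.

\item Let $G$ be a ribbon graph. The edges leaving a vertex $v$ are vectors in $H^1(G,\R)$ with sum zero. Placed end to end in their cyclic order they form a closed polygon, and we let $P_v$ be its convex hull. We prove that
\[
\Vol\Big(\sum_{v}u_vP_v\Big)=\sum_{Q}\ \prod_v\frac{u_v^{\,b_Q(v)}}{b_Q(v)!},
\]
where $Q$ runs over the quasi-trees and $b_Q$ is the Bernardi divisor of $Q$. The divisors that occur are exactly the break divisors. As an application, the Alexander polynomial of a special alternating link on any oriented surface has log-concave coefficients, up to sign. These results are in Section \ref{s:ribbon}.

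\item The second planar representation survives with one exception. Quasi-trees can be equivariantly assigned inequivalent configurations on the medial digraph, all with the same number of chips, unless some automorphism of order four fixes a quasi-tree and has a square that reverses an edge. In that case no such assignment exists. This, and the basepoint-free formula for the tour-rotor action, are in Section \ref{s:medial}.
\end{enumerate}

For plane graphs every break divisor occurs once, and (2) reduces to an instance of Postnikov's formula for Minkowski sums of simplices \cite{Pos}. The proof in \cite{HMV1} relies on this absence of multiplicities, which fails in every positive genus. Ding and Kim \cite{DK} prove log-concavity for a different statistic on quasi-trees, their size. The case of (1) with two colors, one the reversal of the other, concerns the Murasugi--Stoimenow polynomial \cite{MS}. Its log-concavity was conjectured in \cite{HMV2}, and its trapezoidality follows from work of Gao and Yuan \cite{GY}; see also \cite{KMP}. We recall that this case has since been strengthened to log-concavity by a mixed volume argument, to our recollection by the same authors. We could not consult that work, and we claim neither this case nor the idea of treating it by mixed volumes. The contribution of (1) is that the color classes are arbitrary in number and unrelated to one another, which is what (2) needs.

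The proof of (1) combines known tools. The triangulation by arborescences is due to Li and Postnikov \cite{LP} and T\'othm\'er\'esz \cite{Tot2}, and we reprove it. The passage to Minkowski sums is the Cayley trick \cite{HRS}. The use of the Alexandrov--Fenchel inequality in enumeration goes back to Stanley \cite{Sta}. We do not settle Fox's conjecture \cite{Fox} for alternating links that are not special; Problem \ref{prob:fox} says what is missing.

\section{Preliminaries}

\subsection{Arborescences and Eulerian tours}

Graphs and digraphs are finite and connected, and may have loops and parallel edges. An edge $e$ of a digraph $D=(V,E)$ has tail $t(e)$ and head $h(e)$, and we put $\chi_e=\one_{h(e)}-\one_{t(e)}$. A function $w\colon E\to\R$ is a \emph{circulation} if $\sum_e w(e)\chi_e=0$. A digraph with a positive circulation is strongly connected. For $F\subseteq E$, let $\rk(F)$ be $|V|$ minus the number of components of $(V,F)$. We write $\Arb(D,v)$ for the set of spanning in-arborescences rooted at $v$.

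Suppose that $D$ is Eulerian and that the out-edges of each vertex are cyclically ordered. Write $\nex(e)$ for the out-edge following $e$. An Eulerian tour, viewed as a cyclic order on $E$, is \emph{compatible} if it uses the out-edges of each vertex in their cyclic order. Start a compatible tour $\cE$ with the edge $e$, and let $A_e(\cE)$ consist of the last exits from the vertices other than $t(e)$. By \cite{AB}, $A_e$ is a bijection from the compatible tours to $\Arb(D,t(e))$.

\subsection{The tour-rotor action}

A \emph{chip configuration} is a vector in $\Z^V$, and its \emph{degree} is the sum of its coordinates. Firing $v$ adds $\sum_{t(e)=v}\chi_e$. Let $\Div=\Z^V$, let $\Prin$ be the subgroup generated by the firings, and let $\Pic=\Div/\Prin$. The classes of degree $d$ form $\Pic^d$, and the \emph{sandpile group} is $S(D)=\Pic^0$. The only integer combinations of firings that vanish are those firing every vertex equally often. Thus $\Prin\cong\Z^V/\Z\one$.

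A \emph{rotor configuration} $\varrho$ selects an out-edge at each vertex. Routing at $v$ changes a pair $(x,\varrho)$ by replacing $\varrho(v)$ with $e=\nex(\varrho(v))$ and adding $\chi_e$ to $x$. Two pairs are equivalent, written $\sim$, if routings lead from one to the other. Put $\varrho_e(\cE)=A_e(\cE)\cup\{e\}$.

\begin{fact}[\cite{Tot}, Sections 2 and 3]\label{fact:tour}
\begin{enumerate}
\item[(a)] $(x,\varrho)\sim(y,\varrho)$ if and only if $x-y\in\Prin$.
\item[(b)] The equivalence class of $(\one_{h(e)},\varrho_e(\cE))$ does not depend on $e$.
\item[(c)] Set $r(x,\cE)=\cE'$ when $(x,\varrho_e(\cE))\sim(0,\varrho_e(\cE'))$. This defines a simply transitive action of $S(D)$ on the compatible tours, the \emph{tour-rotor action}, and it does not depend on $e$.
\end{enumerate}
\end{fact}

\subsection{Ribbon graphs and break divisors}

A \emph{ribbon graph} $G=(V,E)$ is a graph cellularly embedded in a closed oriented surface. We assume $E\ne\emptyset$. Each edge consists of two darts (half-edges) $a$ and $\bar a$. The darts following and preceding $a$ at its vertex are $a^+$ and $a^-$. A \emph{quasi-tree} is a spanning subgraph whose neighborhood has one boundary component.

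The \emph{medial digraph} $G^{\bowtie}$ has a \emph{node} for each edge of $G$. For each dart $a$ it has an edge, also called $a$, from the node of $a$ to the node of $a^+$. The darts at a vertex $v$ thus form a closed trail $C_v$ in $G^{\bowtie}$. Every node has in- and out-degree two, so every Eulerian tour is compatible. Following the boundary of a quasi-tree $Q$ gives an Eulerian tour $\cE_Q$ of $G^{\bowtie}$, and $Q\mapsto\cE_Q$ is a bijection \cite{Bou}. The Jacobian of $G$ is isomorphic to $S(G^{\bowtie})$ \cite{Tot}.

Let $g=|E|-|V|+1$ be the first Betti number of $G$, and for $U\subseteq V$ let $g(U)$ be the first Betti number of the induced subgraph $G[U]$. A \emph{break divisor} is obtained by choosing a spanning tree and putting one chip on an end of each remaining edge. Equivalently \cite{ABKS}, it is a vector $\beta\in\Z^V$ with
\begin{equation}\label{eq:break}
\beta(V)=g\qquad\text{and}\qquad\beta(U)\ge g(U)\ \text{ for all }U\subseteq V.
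\end{equation}
Here $\beta(U)=\sum_{v\in U}\beta(v)$. There are as many break divisors as spanning trees \cite{ABKS}.

\subsection{Mixed volumes}

Let $P_1,\dots,P_k$ be polytopes in an $N$-dimensional real vector space with a fixed Lebesgue measure. For $u\in\R_{\ge0}^k$, Minkowski's theorem gives
\[
\Vol(u_1P_1+\dots+u_kP_k)=\sum_{|\beta|=N}\MV(\beta)\,\frac{u^\beta}{\beta!}.
\]
Here $\beta\in\Z_{\geq0}^k$, $\beta!=\prod\beta_i!$, and $\MV(\beta)$ is $N!$ times the mixed volume in which $P_i$ is repeated $\beta_i$ times. We put $\MV(\beta)=0$ if $\beta$ has a negative entry.

\begin{fact}\label{fact:mv}
\begin{enumerate}
\item[(a)] $\MV(\beta)^2\ge\MV(\beta+\one_i-\one_j)\MV(\beta-\one_i+\one_j)$ \cite[Section 7.3]{Sch}.
\item[(b)] For $\beta\ge0$ with $|\beta|=N$, we have $\MV(\beta)>0$ if and only if $\beta(I)\le\dim\sum_{i\in I}P_i$ for all $I$ \cite[Section 5.1]{Sch}.
\item[(c)] The volume polynomial is Lorentzian \cite[Theorem 4.1]{BH}.
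\end{enumerate}
\end{fact}

\section{Colored arborescences are counted by mixed volumes}\label{s:main}

Let $D=(V,E)$ be a digraph with $n$ vertices, and let $E=E_1\sqcup\dots\sqcup E_k$ be a partition into nonempty \emph{color classes}. Let $w\colon E\to\R_{>0}$ be a weighting whose restriction to each class is a circulation. Put $m_i=|E_i|$ and $E_I=\bigcup_{i\in I}E_i$. Fix a root $v$, and for $\alpha\in\Z^k$ let
\[
c(\alpha)=\sum_{\substack{T\in\Arb(D,v)\\ |T\cap E_i|=\alpha_i\ \forall i}}\ \prod_{e\in T}w(e).
\]
Each $E_i$ contains a directed cycle, so $c(\alpha)=0$ unless $\alpha_i\le m_i-1$ for all $i$. When $w=1$, the number $c(\alpha)$ counts the compatible tours, for any cyclic orders, whose last exits have the color counts $\alpha$.

\begin{thm}\label{thm:main}
There are polytopes $P_1,\dots,P_k$ in a space of dimension $N=|E|-n+1-k$ with a Lebesgue measure, all independent of the root, such that
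\begin{equation}\label{eq:main}
\Vol(u_1P_1+\dots+u_kP_k)=\sum_\alpha c(\alpha)\prod_{i=1}^k\frac{u_i^{\,m_i-1-\alpha_i}}{(m_i-1-\alpha_i)!}.
\end{equation}
Moreover, for every set $I$ of colors,
\begin{equation}\label{eq:dim}
\dim\sum_{i\in I}P_i=|E_I|-|I|-(n-1)+\rk(E\setminus E_I).
\end{equation}
\end{thm}

The proof is at the end of the section. By Fact \ref{fact:mv}(c), the theorem shows that $\sum c(\alpha)x^\alpha$ is dually Lorentzian in the sense of \cite{RSW}. We will use the following concrete consequences.

\begin{coroll}\label{cor:main}
\begin{enumerate}
\item[(a)] $c(\alpha)^2\ge c(\alpha+\one_i-\one_j)\,c(\alpha-\one_i+\one_j)$ for all $\alpha,i,j$.
\item[(b)] $c(\alpha)>0$ if and only if $|\alpha|=n-1$ and $\alpha(J)\le\rk(E_J)$ for every set $J$ of colors.
\item[(c)] For every $I$, the sequence $\big(\sum_{\alpha(I)=j}c(\alpha)\big)_j$ is log-concave and has no internal zeros.
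\end{enumerate}
\end{coroll}

\begin{proof}
By \eqref{eq:main}, $c(\alpha)=\MV(\beta)$ with $\beta_i=m_i-1-\alpha_i$. So (a) is Fact \ref{fact:mv}(a). Suppose $|\alpha|=n-1$. By \eqref{eq:dim}, the inequality of Fact \ref{fact:mv}(b) for $I$ says that $\alpha(J)\le\rk(E_J)$, where $J$ is the complement of $I$. These inequalities force $\beta\ge0$, because $\rk(E_i)\le m_i-1$. This proves (b). For (c), the cases $E_I=\emptyset$ and $E_I=E$ are trivial. Otherwise apply (a) and (b) to the two classes $E_I$ and $E\setminus E_I$.
\end{proof}

\begin{remark}
Circulations with overlapping supports are covered by passing to parallel edges. For instance, let $L_1,L_2$ be the Laplacians of any two nonnegative circulations on $V$ whose supports together are connected. By the matrix-tree theorem, the principal cofactors of $L_1+tL_2$ have log-concave coefficients. The Murasugi--Stoimenow polynomial is the case $L_2=L_1^{\top}$.
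\end{remark}

For the proof, let $B\subseteq\R^E$ be the space of vectors $\delta f$ with $f\in\R^V$, where $\delta f(e)=f(h(e))-f(t(e))$. Let $\pi\colon\R^E\to H=\R^E/B$ be the projection. Then $\dim H=|E|-n+1$.

If $T$ is a spanning tree, every $y\in\R^E$ is congruent modulo $B$ to a unique vector that vanishes on $T$, and this vector is integral if $y$ is. Hence $\pi(\Z^E)$ is a lattice, and $\pi$ maps $\Z^{E\setminus T}$ isomorphically onto it. We normalize the measure on $H$ so that this lattice has covolume one. Then $\pi\colon\R^{E\setminus T}\to H$ preserves measure for every $T$. Consider the cones
\[
C=\pi(\R_{\ge0}^E),\qquad C_T=\pi(\R_{\ge0}^{E\setminus T}).
\]

\begin{lemma}[cf.\ \cite{LP,Tot2}]\label{lem:tile}
The cones $C_T$ with $T\in\Arb(D,v)$ cover $C$, and any two of them meet in a set of measure zero.
\end{lemma}

\begin{proof}
Regard $y\ge0$ as a length function, and let $f(z)$ be the length of a shortest directed path from $z$ to $v$. Then $y+\delta f$ is nonnegative, and it vanishes on an arborescence $T$ of shortest paths. So $\pi(y)\in C_T$.

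Now let $y,y'\ge0$ vanish on $T$ and $T'$ respectively, and suppose $y'-y=\delta f$ with $f(v)=0$. The sum of $y'-y$ along any directed path from $z$ to $v$ equals $-f(z)$. This sum is nonnegative along the path in $T$ and nonpositive along the path in $T'$. Therefore $f=0$, and $y=y'$ vanishes on $T\cup T'$. For $T\ne T'$, such vectors lie in a proper subspace of $\R^{E\setminus T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\ell_i(y)=\sum_{e\in E_i}w(e)y(e)$. Since $w$ is a circulation on $E_i$, the functional $\ell_i$ vanishes on $B$. We obtain a surjective linear map $\ell=(\ell_1,\dots,\ell_k)\colon H\to\R^k$. Its kernel $H_0$ has dimension $N$. Give $H_0$ the measure $\Vol_0$ for which Fubini's theorem holds for $\ell$.

Let $\Delta_i$ be the simplex of vectors $y\ge0$ supported on $E_i$ with $\ell_i(y)=1$. Let $P_i\subseteq H_0$ be a translate of $\pi(\Delta_i)$. For $u\in\R_{>0}^k$,
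\[
C\cap\ell^{-1}(u)=\pi\big(\{y\ge0:\ \ell(y)=u\}\big)=u_1\pi(\Delta_1)+\dots+u_k\pi(\Delta_k).
\]
So the image under $\ell$ of the measure on $C$ has density $\Vol_0(\sum u_iP_i)$.

We compute this density again using Lemma \ref{lem:tile}. Let $T$ be an arborescence with color counts $\alpha$. The cone $C_T$ is a product of orthants of dimensions $m_i-\alpha_i\ge1$, and $\ell_i$ depends only on the $i$th factor. Under $y\mapsto\sum_{j=1}^s w_jy_j$, Lebesgue measure on $\R^s_{\ge0}$ has an image with density $u^{s-1}/\big((s-1)!\,w_1\cdots w_s\big)$. Hence $C_T$ contributes
\[
\prod_{e\notin T}\frac1{w(e)}\ \prod_{i=1}^k\frac{u_i^{\,m_i-1-\alpha_i}}{(m_i-1-\alpha_i)!}.
\]
Sum over $T$ and put $\Vol=\big(\prod_{e\in E}w(e)\big)\Vol_0$. This gives \eqref{eq:main} for almost all $u>0$, and hence for all $u\ge 0$, since both sides are polynomials.

The affine hull of $\sum_{i\in I}P_i$ is parallel to the image under $\pi$ of $\{y\in\R^{E_I}:\ell(y)=0\}$. This space has dimension $|E_I|-|I|$ and contains $B\cap\R^{E_I}$. The latter consists of the vectors $\delta f$ with $f$ constant on the components of $(V,E\setminus E_I)$, so its dimension is $n-1-\rk(E\setminus E_I)$. This proves \eqref{eq:dim}.
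\end{proof}

\section{Special case: The Bernardi divisors of quasi-trees}\label{s:ribbon}

\subsection{A volume formula in every genus}

Let $G$ be a ribbon graph, and fix a dart $a_0$.

\begin{defn}
The \emph{Bernardi divisor} $b_Q\in\Z^V$ of a quasi-tree $Q$ is given by
\[
b_Q(v)=\deg(v)-1-|A_{a_0}(\cE_Q)\cap C_v|.
\]
Let $\mu(\beta)$ be the number of quasi-trees with $b_Q=\beta$.
\end{defn}

This extends Bernardi's construction. The darts outside $A_{a_0}(\cE_Q)$ are $a_0$ and, for each edge $e$, the dart through which the tour first leaves the node of $e$ after its initial step. Suppose that $Q$ is a spanning tree, rooted at the vertex of $a_0$. For $e\in Q$ this dart is at the end of $e$ farther from the root, so these darts and $a_0$ account for exactly one dart at every vertex. For $e\notin Q$ it is at the end where the tour first crosses $e$. Thus $b_Q$ has one chip at each first crossing, as in \cite{BW}.

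We view a $1$-cycle of $G$ as a function $z$ on the darts that satisfies $z(\bar a)=-z(a)$ and sums to zero at every vertex. The space $H^1(G,\R)$ is dual to the space of $1$-cycles. It has dimension $g$, and we normalize volume by the lattice $H^1(G,\Z)$. A dart $a$ defines the element $[a]\colon z\mapsto z(a)$. If $a_1,\dots,a_d$ are the darts at $v$ in cyclic order, then $[a_1]+\dots+[a_d]=0$, and we put
\[
P_v={\rm conv}\{[a_1]+\dots+[a_j]:\ 1\le j\le d\}.
\]
Starting from another dart only translates $P_v$.

\begin{thm}\label{thm:ribbon}
For every ribbon graph $G$,
\[
\Vol\Big(\sum_{v\in V}u_vP_v\Big)=\sum_\beta\mu(\beta)\frac{u^\beta}{\beta!}.
\]
In particular, $\mu$ does not depend on $a_0$, and the right-hand side is Lorentzian. Furthermore:
\begin{enumerate}
\item[(a)] $\mu(\beta)>0$ if and only if $\beta$ is a break divisor.
\item[(b)] $\mu(\beta)^2\ge\mu(\beta+\one_v-\one_{v'})\,\mu(\beta-\one_v+\one_{v'})$ for all $v,v'\in V$.
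\item[(c)] For every $U\subseteq V$, the numbers of quasi-trees with $b_Q(U)=j$ form a log-concave sequence with no internal zeros.
\item[(d)] The map $Q\mapsto b_Q$ is injective if and only if the surface is the sphere.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:main} to $D=G^{\bowtie}$, with $w=1$ and color classes $C_v$. Here $m_v=\deg(v)$ and $N=2|E|-|E|+1-|V|=g$. The right-hand side of \eqref{eq:main} is $\sum\mu(\beta)u^\beta/\beta!$. It remains to identify the polytopes and the measure.

The lattice $\pi(\Z^{E(D)})$ is dual to the lattice of integer circulations of $D$. Given such a circulation $\zeta$, put $z(a)=\zeta(a)-\zeta(a^-)$. The sum of $z$ at each vertex telescopes to zero, and conservation of $\zeta$ at a node says precisely that $z(a)+z(\bar a)=0$. So $z$ is a $1$-cycle of $G$. Every integer $1$-cycle arises in this way, as one sees by taking partial sums around each vertex. The kernel of $\zeta\mapsto z$ is generated by the indicator functions of the trails $C_v$.

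Dualizing, we identify $H_0$ with $H^1(G,\R)$ and the lattice points of $H_0$ with $H^1(G,\Z)$. Under this identification, $\pi(\one_a)-\pi(\one_{a^-})=[a]$. So $\pi(\Delta_v)$ is a translate of $P_v$. Since $\ell$ maps $\pi(\Z^{E(D)})$ onto $\Z^V$, the measure $\Vol_0$ is normalized by $H^1(G,\Z)$. This proves the formula. Parts (b) and (c) follow from Corollary \ref{cor:main}.

For (a), let $U\subseteq V$, and suppose that $G[U]$ has $e(U)$ edges and $\kappa(U)$ components. The trails $C_v$ with $v\in U$ pass through $\deg(U)-e(U)$ nodes, and their union has $\kappa(U)$ components. So its rank is $\deg(U)-e(U)-\kappa(U)$. With $\alpha(v)=\deg(v)-1-\beta(v)$, the condition of Corollary \ref{cor:main}(b) becomes $\beta(U)\ge e(U)-|U|+\kappa(U)=g(U)$. This is \eqref{eq:break}.

By (a), the map is injective exactly when there are as many quasi-trees as spanning trees. On the sphere the two notions coincide. On any other surface, the complement of a spanning tree of the dual graph is a quasi-tree that is not a tree. This proves (d).
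\end{proof}

\begin{ex}
Let $G$ consist of two vertices joined by three edges. Then $g=2$, and the polytope of the first vertex is a lattice triangle $P$ of area $\frac12$. On the sphere the second polytope is a translate of $P$. The volume polynomial is $\frac12u_1^2+u_1u_2+\frac12u_2^2$, so each of the three break divisors occurs once. On the torus the second polytope is a translate of $-P$. The volume polynomial is $\frac12u_1^2+2u_1u_2+\frac12u_2^2$, so the four quasi-trees are distributed as $1,2,1$.
\end{ex}

\begin{ex}
A ribbon graph with one vertex is a chord diagram with $g$ chords. Walk around the circle, and between consecutive endpoints record the set of chords of which exactly one end has been passed. This gives $2g$ points of $\{0,1\}^g$, not necessarily distinct. The order of the Jacobian is $g!$ times the volume of their convex hull.
\end{ex}

\subsection{Special alternating links on surfaces}

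Suppose that $G$ is bipartite, with vertex classes $U$ and $W$. Turn each node of $G^{\bowtie}$ into a crossing, whose upper strand consists of the two out-edges and whose lower strand consists of the two in-edges. Orient the trails $C_v$ forwards for $v\in U$ and backwards for $v\in W$. The result is an oriented alternating link diagram on the surface of $G$. Its Seifert circles are the trails $C_v$, and all its crossings have the same sign $\varepsilon$. These are the \emph{special alternating} diagrams on the surface. The Alexander polynomial $\Delta(t)$ of such a diagram is, up to a unit, a first minor of the Fox matrix of its Wirtinger presentation. The proof below shows that the choice of minor does not matter.

\begin{coroll}\label{cor:links}
For a special alternating diagram on any closed oriented surface, the coefficients of $\Delta(-t)$ have a common sign. Their absolute values form a log-concave sequence with no internal zeros.
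\end{coroll}

\begin{proof}
Each Wirtinger arc consists of the two out-edges of a node, so we have one generator $x_e$ for each $e\in E$. Let $e'$ and $e''$ be the edges preceding $e$ at its ends in $U$ and $W$. The relation at $e$ is $x_{e''}=x_e^{\varepsilon}x_{e'}x_e^{-\varepsilon}$. Put $t^{\varepsilon}=-s$. The corresponding row of the Fox matrix is then, up to a unit,
\[
(1+s)\one_e-s\one_{e'}-\one_{e''}.
\]
These rows form the transposed Laplacian of $G^{\bowtie}$, with weight $s$ on the trails of $U$ and weight $1$ on those of $W$. All row and column sums are zero, so all cofactors agree. By the matrix-tree theorem they equal $\sum_Q s^{\deg(U)-|U|-b_Q(U)}$. Now apply Theorem \ref{thm:ribbon}(c).
\end{proof}

On the sphere, this is the theorem of \cite{HMV1}. For an arbitrary classical alternating diagram, Crowell's formula \cite{Cro} leads to a similar sum. The ribbon graph has the Seifert circles as its vertices, and the indicator function of $U$ is replaced by their Alexander numbering. Fox's conjecture therefore suggests the following question. Theorem \ref{thm:ribbon} answers it only when $\eta$ takes two values.

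\begin{prob}\label{prob:fox}
Let $\eta\colon V\to\Z$ change by exactly one along every edge of a ribbon graph. Does $\sum_Qt^{\langle\eta,b_Q\rangle}$ have log-concave coefficients?
\end{prob}

\section{Chip configurations on the medial digraph}\label{s:medial}

\subsection{The tour-rotor action without a basepoint}

The next statement answers \cite[Problem 3.5]{Tot} for every Eulerian ribbon digraph $D$. Let $m$ be the number of edges, and let $\cE,\cE'$ be compatible tours. Number the edges consecutively along each tour, starting anywhere, by $p,p'\colon E\to\Z/m\Z$. Let $\gap(e)\in\{1,\dots,m\}$ be the number of steps that $\cE$ takes from $e$ to $\nex(e)$, and define $\gap'$ likewise.

\begin{prop}
There is a function $\tau\colon E\to\Z$ with
\[
\tau\equiv p'-p\pmod m,\qquad\tau(\nex(e))-\tau(e)=\gap'(e)-\gap(e).
\]
For every such function, the vector $x=\frac1m\sum_e\tau(e)\chi_e$ is integral, and $r(x,\cE)=\cE'$.
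\end{prop}

\begin{proof}
Changing the numberings shifts $\tau$ by a constant, which does not affect $x$ since $\sum_e\chi_e=0$. Two solutions for the same numberings differ by $m$ times an integer function of $t(e)$, which changes $x$ by an element of $\Prin$. So it suffices to treat one solution.

Fix an edge $e_0$, and let $p,p'$ take values in $\{1,\dots,m\}$ with $p(e_0)=p'(e_0)=m$. At each vertex, $\varrho=\varrho_{e_0}(\cE)$ selects the out-edge with the largest value of $p$. Hence $p(\nex(e))-p(e)=\gap(e)-m\one_\varrho(e)$, and similarly for $p'$ and $\varrho'=\varrho_{e_0}(\cE')$.

Let $R$ be the union over all vertices $v$ of the cyclic intervals $(\varrho(v),\varrho'(v)]$, where the interval is empty if the two rotors agree. Then $\one_R(\nex(e))-\one_R(e)=\one_\varrho(e)-\one_{\varrho'}(e)$. So $\tau=p'-p-m\one_R$ is a solution. Summation by parts along the tour gives
\[
\sum_ep(e)\chi_e=m\one_{h(e_0)}-\sum_v d^+(v)\one_v,
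\]
where $d^+$ is the out-degree, and the same holds for $p'$. Therefore $x=-\sum_{e\in R}\chi_e$. Turning the rotors through $R$ takes $(x,\varrho)$ to $(0,\varrho')$.
\end{proof}

\subsection{Representing quasi-trees by medial chip configurations}

The closing problem of \cite{Tot} asks for a natural assignment of pairwise inequivalent configurations on $G^{\bowtie}$, all of the same positive degree, to the quasi-trees of $G$. We take \emph{natural} to mean compatible with isomorphisms of ribbon graphs. For a given $G$, this amounts to equivariance under the group $\Gamma$ of orientation-preserving automorphisms. An automorphism \emph{reverses} an edge if it exchanges its two darts.

\begin{thm}\label{thm:assign}
The following are equivalent for a ribbon graph $G$.
\begin{enumerate}
\item[(i)] For some $d\ge1$, there is a $\Gamma$-equivariant map from the quasi-trees to the configurations of degree $d$ on $G^{\bowtie}$ whose values are pairwise inequivalent.
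\item[(ii)] There is no $\sigma\in\Gamma$ of order four such that $\sigma$ fixes a quasi-tree and $\sigma^2$ reverses an edge.
\end{enumerate}
\end{thm}

\begin{ex}
Take the torus with one vertex and two loops. The quarter turn exchanges the two nodes and fixes both quasi-trees. An equivariant map must send both quasi-trees to $(d/2,d/2)$. So the problem has a negative answer in general.
\end{ex}

In the rest of this section, $X$ is the set of Eulerian tours of $G^{\bowtie}$, identified with the set of quasi-trees. The groups $\Div$, $\Prin$, $\Pic$ and $S$ refer to $G^{\bowtie}$, and a superscript $H$ denotes fixed points.

The group $\Gamma$ acts freely on the darts. Hence the stabilizer of a vertex or of a tour is cyclic. The stabilizer of a node is trivial, or is generated by an involution that reverses the corresponding edge. We call a subgroup \emph{free} if it acts freely on the nodes.

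We use the standard fact that a cohomology class of a finite group vanishes if its restrictions to all Sylow subgroups do \cite[III.10]{Bro}.

\begin{lemma}\label{lem:coh}
Let $H\le\Gamma$.
\begin{enumerate}
\item[(a)] Let $Y$ be $X$ or $\Pic^d$. Then $Y^H$ is empty or has $|S^H|$ elements. It is nonempty if and only if every Sylow subgroup of $H$ has a fixed point in $Y$.
\item[(b)] The cokernel $K(H)$ of $\Div^H\to\Pic^H$ is isomorphic to the group of characters of $H$ that are trivial on all node stabilizers.
\item[(c)] A class in $\Pic^H$ has an $H$-invariant representative if it has a $P$-invariant representative for every Sylow subgroup $P$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $S$ acts simply transitively on $Y$, compatibly with $\Gamma$. For $X$, compatibility holds because the action does not depend on a base edge. So $Y^H$ is empty or an orbit of $S^H$. The obstruction to a fixed point is the class of the cocycle $\sigma\mapsto\sigma y-y$ in $H^1(H,S)$, for any $y\in Y$. This proves (a).

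Since $\Div$ is a permutation module, $H^1(H,\Div)=0$. Therefore the connecting map identifies $K(H)$ with $H^1(H,\Prin)$, which gives (c). The sequence $0\to\Z\to\Div\to\Prin\to0$ identifies $H^1(H,\Prin)$ with the kernel of $H^2(H,\Z)\to H^2(H,\Div)$. By Shapiro's lemma, this last map is the restriction of characters to the node stabilizers. This proves (b).
\end{proof}

\begin{lemma}\label{lem:free}
Let $H\le\Gamma$ be free.
\begin{enumerate}
\item[(a)] $X^H\ne\emptyset$ if and only if $(\Pic^1)^H\ne\emptyset$.
\item[(b)] If $X^H\neq\emptyset$, then every class in $\Pic^H$ of degree divisible by $|H|$ has an $H$-invariant representative.
\item[(c)] If $H$ has prime order $p$ and $X^H\ne\emptyset$, then every Sylow $p$-subgroup of $\Gamma$ is free and fixes a tour.
\end{enumerate}
\end{lemma}

\begin{proof}
As $H$ is free, there is an $H$-invariant rotor configuration $\varrho_0$. Send a tour $\cE$ to the class of any $x$ with $(x,\varrho_0)\sim(\one_{h(e)},\varrho_e(\cE))$. By Fact \ref{fact:tour}, this is an $H$-equivariant bijection $X\to\Pic^1$. This proves (a).

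Invariant configurations have degrees divisible by $|H|$. Under the hypothesis of (b), part (a) shows that the degree induces a surjection $K(H)\to\Z/|H|\Z$. By Lemma \ref{lem:coh}(b), $|K(H)|\le|H|$. So this map is injective, which proves (b).

For (c), first let $F$ be any free cyclic subgroup, written additively. The map $G^{\bowtie}\to G^{\bowtie}/F$ is a covering. All Eulerian tours of the quotient have the same monodromy $\omega(F)\in F$, since they define the same $1$-cycle. Lifting and projecting tours shows that $F$ fixes a tour if and only if $\omega(F)$ generates $F$. Decomposing the quotient into the images of the trails $C_v$ gives
\[
\omega(F)=\sum_v\omega^F_v,
\]
with one term for each $F$-orbit of vertices. Here $\omega_v^F$ is the generator of the stabilizer $F_v$ that advances the darts at $v$ by $\deg(v)/|F_v|$ steps.

Now let $P$ be a Sylow $p$-subgroup containing $H$, and let $Z$ be the centralizer of $H$ in $P$. We know that $\omega(H)\ne0$, and only the vertices fixed by $H$ contribute to this sum. The group $Z$ permutes these vertices and preserves $\omega_v^H$. Orbits of size divisible by $p$ contribute zero, so $Z$ fixes a vertex and is therefore cyclic. The center of $P$ is a nontrivial subgroup of $Z$, so it contains $H$. Hence $P=Z$. The only subgroup of order $p$ in $P$ is $H$, so $P$ is free. Finally,
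\[
\frac{|P|}{p}\,\omega(P)=\sum_{v:\,P_v=P}\frac{|P|}{p}\,\omega^P_v=\sum_{v:\,P_v=P}\omega^H_v=\omega(H)\ne0 .
\]
So $\omega(P)$ generates $P$, and $P$ fixes a tour. The other Sylow $p$-subgroups are conjugate to $P$.
\end{proof}

\begin{lemma}\label{lem:reverse}
\begin{enumerate}
\item[(a)] An involution that reverses an edge fixes a tour.
\item[(b)] If $\sigma$ has order four and $\sigma^2$ reverses an edge, then every class fixed by $\sigma$ has even degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the involution $\iota$ fix the node $z$. The quotient $G^{\bowtie}/\iota$ is a connected Eulerian digraph. Take an Eulerian tour of it that starts at the image of $z$, and lift it edge by edge. The lift is a closed trail $W$ at $z$ containing one edge from each $\iota$-orbit. Then $W$ followed by $\iota W$ is an invariant tour.

(b) Suppose that $\sigma x-x=\sum_af(t(a))\chi_a$ for an integer function $f$ on the nodes. Summing the four translates of this equation shows that $f+\sigma f+\sigma^2f+\sigma^3f$ is a constant. Evaluating at a node fixed by $\sigma^2$ shows that the constant is even.

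Every $\sigma$-orbit of nodes has size two or four. So there is a function $\lambda$ from the nodes to $\Z/2\Z$ with $\lambda(\sigma z)=\lambda(z)+1$. Pairing our equation with $\lambda$ gives, modulo two,
\[
\deg x=\sum_zf(z)\,\theta(z),\qquad\theta(z)=\sum_{t(a)=z}\big(\lambda(h(a))-\lambda(z)\big).
\]
The function $\theta$ is $\sigma$-invariant. An orbit of size four contributes zero, because the sum of $f$ over it is even. If $z$ lies in an orbit of size two, then $\sigma^2$ exchanges the out-edges of $z$. Their heads have the same value of $\lambda$, so $\theta(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assign}]
(i)$\Rightarrow$(ii). Since $|X|=|\Pic^d|$, a map as in (i) induces an equivariant bijection $X\to\Pic^d$. So every class of degree $d$ has a representative that is invariant under its stabilizer.

Suppose that $\sigma$ violates (ii), and put $H=\langle\sigma\rangle$. As $H$ fixes a quasi-tree, it fixes a class of degree $d$, so $d$ is even by Lemma \ref{lem:reverse}(b). By Lemma \ref{lem:coh}(b), $K(H)$ has order two. Hence some $H$-invariant class has no invariant representative, and its degree is even as well. Adding a multiple of the indicator function of a two-element orbit, we may assume that its degree is $d$. This is a contradiction.

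(ii)$\Rightarrow$(i). Call a prime $p$ \emph{good} if some free subgroup of order $p$ fixes a tour. Let $d$ be the product, over the good primes $p$, of the orders of the Sylow $p$-subgroups of $\Gamma$. We claim that every nontrivial $p$-subgroup $P$ satisfies
\begin{equation}\label{eq:claim}
X^P\ne\emptyset\iff(\Pic^d)^P\ne\emptyset .
\end{equation}

If $p$ is good, then $P$ is free and fixes a tour, by Lemma \ref{lem:free}(c). It also fixes a configuration of degree $d$, because $|P|$ divides $d$.

Suppose now that $p$ is not good, so that $p\nmid d$. If $P$ has a free subgroup $H$ of order $p$, then $X^H=\emptyset$. The degrees of the classes in $\Pic^H$ form a subgroup of $\Z$ containing $p$. By Lemma \ref{lem:free}(a) this subgroup does not contain $1$, so it is $p\Z$. Both sides of \eqref{eq:claim} are false.

Otherwise $p=2$, the number $d$ is odd, and every involution of $P$ reverses an edge. There are three cases.
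\begin{itemize}
\item If $|P|=2$, then $P$ fixes a tour by Lemma \ref{lem:reverse}(a). It also fixes the configuration with $d$ chips on a fixed node.
\item If $P$ has an element of order four, then both sides of \eqref{eq:claim} are false, by (ii) and Lemma \ref{lem:reverse}(b).
\item In the remaining case $P$ contains a Klein four-group $H$. This group is not cyclic, so it fixes no tour. It is generated by node stabilizers, so $K(H)=0$. All its orbits on the nodes have even size, so it fixes no class of odd degree.
\end{itemize}
This proves \eqref{eq:claim}.

By Lemma \ref{lem:coh}(a), every subgroup of $\Gamma$ now has equally many fixed points on $X$ and on $\Pic^d$. By Burnside's theorem on marks, there is an equivariant bijection $X\to\Pic^d$.

Let $H$ be the stabilizer of a class of degree $d$. It fixes a tour. By the case analysis above, each nontrivial Sylow subgroup $P$ of $H$ either is free with $|P|$ dividing $d$, or is generated by an involution that reverses an edge. In the first case the class has a $P$-invariant representative by Lemma \ref{lem:free}(b). In the second case it has one because $K(P)=0$. By Lemma \ref{lem:coh}(c), the class has an $H$-invariant representative. Choose such a representative for one class in each $\Gamma$-orbit, and extend the choice equivariantly. Composing with the bijection $X\to\Pic^d$ gives the map in (i).
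\end{proof}

The proof shows that an assignment exists, but it does not give a local rule like the characteristic vector of a plane tree.

\begin{prob}
Find an explicit assignment for the ribbon graphs that satisfy condition (ii) of Theorem \ref{thm:assign}.
\end{prob}

\end{document}
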